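\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amscd,mathrsfs}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathbb C}
\newcommand{\zz}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\sG}{\mathscr G}
\newcommand{\sN}{\mathscr N_\gamma}
\newcommand{\sC}{\mathscr C}
\newcommand{\op}{\oplus}
\newcommand{\ot}{\otimes}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}
\title[Perturbation isomorphisms on Banach spaces]{Perturbation isomorphisms for Fredholm complexes of Banach spaces}
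\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaad and Nest proved that torsion isomorphisms and finite rank perturbation isomorphisms are holomorphic for bounded Fredholm complexes of Hilbert spaces. We prove this for $\zz/2\zz$-graded Fredholm complexes of arbitrary Banach spaces, with no complementation hypothesis. We also show that the perturbation isomorphism has a unique transitive holomorphic extension to Gaussian nuclear perturbations, and that this extension commutes with torsion. On Hilbert spaces these are the trace class perturbations. For $r$-nuclear perturbations on general Banach spaces a holomorphic extension exists if and only if $r\leq 1/2$. For spaces of type $p$ with dual of type $q$ the exact condition is $1/r\geq 1/p+1/q$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The determinant lines of Fredholm operators form a holomorphic line bundle, \cite{Qui}. For two Fredholm operators on a Hilbert space with trace class difference, Carey and Pincus found a canonical isomorphism between the two lines, \cite{CP}. With a view to several commuting operators, Kaad and Nest carried this construction over to finite rank perturbations of Fredholm complexes, \cite{KN}. They used it to prove that the torsion isomorphism of a mapping cone triangle depends holomorphically on the triangle.

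The analytic part of \cite{KN} concerns bounded $\zz$-graded complexes of Hilbert spaces. It needs bounded pseudo-inverses of the differentials, and it argues by induction on the degree. We remove both restrictions and determine how large the perturbations may be.

\medskip

Let us fix the setting. A \emph{complex} $D=(X,d)$ consists of a complex Banach space $X=X_+\op X_-$ and a bounded odd operator $d$ with $d^2=0$. It is \emph{Fredholm} when its homology is finite dimensional, and we then put
\[
|D|:=\det H_+(D)\ot(\det H_-(D))^* .
\]
We do not assume that $\Ker d$ is complemented, so an exact complex may have no bounded contraction. A \emph{holomorphic family} over an open set $U\subseteq\cc^k$ is a family of Fredholm complexes $D_z=(X,d_z)$ with $d_z$ holomorphic in operator norm. For a bounded even chain map $A:D\to E$ with mapping cone $C^A$, we write $T(A):|E|\to|D|\ot|C^A|$ for the torsion isomorphism of \cite{KN}. Their perturbation isomorphism for a finite rank perturbation $E$ of $D$ is written $P_0(E,D):|D|\to|E|$.

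\begin{mainthm}[\bf Analyticity of torsion isomorphisms]\label{t:A}
The lines $|D_z|$ of a holomorphic family form a holomorphic line bundle in a canonical way. If $A_z:D_z\to E_z$ is a holomorphic family of chain maps between holomorphic families, then $z\mapsto T(A_z)$ is holomorphic.
\end{mainthm}

For bounded complexes of Hilbert spaces the holomorphic structure is that of \cite{KN}. Our perturbations will be of the following kind.

\begin{dfn}\label{d:gau}
An operator $K:X\to Y$ is \emph{Gaussian nuclear}, $K\in\sN(X,Y)$, if $K=\sum_i x_i^*(\cdot)\,y_i$, where $\sum_i\omega_ix_i^*$ and $\sum_i\omega_iy_i$ converge in mean square for independent standard complex Gaussian variables $\omega_i$. The infimum of the product of the two $L^2$-norms is denoted by $\nu_\gamma(K)$.

A family $K_z$ in one variable is \emph{$\gamma$-holomorphic} if near each $z_0$ it has an expansion $\sum_n(z-z_0)^nK_n$ with $\nu_\gamma(K_n)\leq R^{n+1}$ for some $R$. In several variables we ask for this on every complex line.
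\end{dfn}

On Hilbert spaces $\nu_\gamma$ is the trace norm. On all Banach spaces $\sN$ contains the $1/2$-nuclear operators, and the operators with approximation numbers in $\ell^s$ for some $s<1$. See Lemma \ref{l:examples}.

\begin{mainthm}[\bf Extension of perturbation isomorphisms]\label{t:B}
There is exactly one way of assigning an isomorphism $P(E,D):|D|\to|E|$ to all pairs of Fredholm complexes $D=(X,d)$, $E=(X,\delta)$ with $\delta-d\in\sN(X)$ such that:
\begin{enumerate}
\item $P(E,D)=P_0(E,D)$ when $\delta-d$ has finite rank;
\item $P(D^3,D^2)P(D^2,D^1)=P(D^3,D^1)$;
\item $P(E_z,D_z)$ is holomorphic whenever $D_z$ and $E_z$ are holomorphic families and $\delta_z-d_z$ is $\gamma$-holomorphic.
\end{enumerate}
\end{mainthm}

\begin{mainthm}[\bf Invariance under perturbations]\label{t:C}
Let $A:D^1\to D^2$ and $B:E^1\to E^2$ be chain maps of Fredholm complexes $D^j=(X^j,d^j)$ and $E^j=(X^j,\delta^j)$. If $A-B$, $\delta^1-d^1$ and $\delta^2-d^2$ are Gaussian nuclear, then the following diagram commutes:
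\[
\begin{CD}
|D^2| @>{T(A)}>> |D^1|\ot|C^A|\\
@V{P(E^2,D^2)}VV @VV{P(E^1,D^1)\ot P(C^B,C^A)}V\\
|E^2| @>>{T(B)}> |E^1|\ot|C^B|
\end{CD}
\]
\end{mainthm}

It is natural to hope for an extension to all nuclear perturbations, but none exists. Recall that $K$ is \emph{$r$-nuclear}, $0<r\leq1$, if $K=\sum_i\lambda_ix_i^*(\cdot)y_i$ with unit vectors $x_i^*,y_i$ and $\lambda\in\ell^r$. Its quasi-norm is $\nu_r(K)=\inf\|\lambda\|_r$. We say that $P_0$ \emph{extends holomorphically} to a quasi-normed ideal on $X$ if some assignment on the pairs with difference in that ideal satisfies (1) and (3), with the quasi-norm of the ideal in place of $\nu_\gamma$.

\begin{mainthm}[\bf The critical exponent]\label{t:D}
Let $1\leq p,q\leq2$ and $0<r\leq1$. Then $P_0$ extends holomorphically to the $r$-nuclear operators on every $X$ such that $X$ has type $p$ and $X^*$ has type $q$, if and only if
\[
1/r\geq 1/p+1/q .
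\]
In particular, it does so on all Banach spaces if and only if $r\leq1/2$. On infinite dimensional Hilbert spaces it extends to the trace class, but in general to no Schatten class of order $s>1$.
\end{mainthm}

The counterexamples are exact complexes with only four non-zero terms. In the scale of approximation numbers, our results give an extension for $\ell^s$ with $s<1$ and exclude one for $s>1$. We do not decide the case $s=1$ on general Banach spaces.

\medskip

We briefly place these results among earlier ones. For single Fredholm operators on Hilbert spaces, trace class perturbations and their relation to torsion are treated in \cite{CP} and \cite{KNW}. For complexes of Hilbert spaces, the possibility of a trace class extension is mentioned without proof in a footnote of \cite{KN}. Determinant line bundles of Fredholm operators on Banach spaces are studied in \cite{Zin}, whose conventions are extended to bounded complexes in \cite[Appendix A]{Par}. Bounded $\zz$-graded holomorphic families of Banach complexes are known to have local finite dimensional models, see \cite{EP}, to which the determinant functor of \cite{KM} applies. For $\zz/2\zz$-graded Banach complexes, stability of the index is due to Ambrozie, \cite{Amb}. Gaussian operator norms and their trace duality are standard in Banach space theory, \cite{vN,Pis}.

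The main new step is Proposition \ref{p:int}. If $d$ has a bounded contraction $h$, then $1+h(\delta-d)$ intertwines $\delta$ and $d$, as in homological perturbation theory. In general we only have non-linear substitutes for $h$. We solve the homotopy equation among non-linear functions of a Gaussian vector and then take the linear part of the solution. This linear part is still good enough to have a determinant.

\medskip

\noindent Section \ref{s:fin} recalls what we need from \cite{KN}, and Section \ref{s:ideal} introduces two operator ideals.

\noindent Section \ref{s:int} constructs the intertwiners, which are used in Section \ref{s:per} to define $P$.

\noindent Sections \ref{s:triv} and \ref{s:ana} construct the line bundle and prove analyticity.

\noindent Section \ref{s:inv} completes the proofs of Theorems \ref{t:B} and \ref{t:C}, and Section \ref{s:crit} proves Theorem \ref{t:D}.

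\section{Torsion isomorphisms and finite rank perturbations}\label{s:fin}
We put $\Ind D:=\dim H_+(D)-\dim H_-(D)$. The cone of $A:(X,d)\to(Y,\delta)$ is $Y\op X[1]$ with differential $\left(\begin{smallmatrix}\delta&A\\0&-d\end{smallmatrix}\right)$, where $[1]$ reverses parity. An even isomorphism $g$ gives a complex $D^g$ with differential $gdg^{-1}$, and an isomorphism $|g|:|D|\to|D^g|$.

A finite dimensional graded space $C$ with a basis is regarded as a complex with zero differential. Wedging on the right with the basis defines $i_C:|D|\to|D\op C|$.

Both $T$ and $P_0$ are natural under isomorphisms, and $T(A)=1$ for a map between exact complexes. We use the following results of \cite{KN}. They are purely algebraic and hold for $\zz/2\zz$-graded Fredholm complexes of vector spaces.

\begin{enumerate}
\item[(K1)] \cite[\S3]{KN}. Finite rank perturbations preserve the index, and $P_0$ is transitive. In index zero, $P_0(E,D)$ is given as follows. Choose square zero pseudo-inverses $d^\dagger,\delta^\dagger$ with finite rank difference, and put $\sigma=d+d^\dagger$, $\tau=\delta+\delta^\dagger$. Their kernels are identified with the homology groups. Choose isomorphisms $L:\Ker\sigma_+\to\Ker\sigma_-$ and $M:\Ker\tau_-\to\Ker\tau_+$, extended by zero on $\im\sigma_-$ and $\im\tau_+$. Then
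\[
P_0(E,D)\big(s\ot(Ls)^*\big)=\det\big((\sigma_++L)(\tau_-+M)\big)^{-1}\,Mt\ot t^* .
\]
\item[(K2)] \cite[\S5.1]{KN}. If $\Ind(D\op C)=0$, then $P_0(E\op C,D\op C)\,i_C=i_C\,P_0(E,D)$.
\item[(K3)] \cite[\S5]{KN}. Theorem \ref{t:C} holds for $P_0$ when the three differences have finite rank.
\item[(K4)] \cite[\S5.1]{KN}. Let $A:D\to E$ be a chain map and $\Ind(D\op C)=\Ind(E\op\Gamma)=0$. Identify $C^{A\op0}$ with $C^A\op\Gamma\op C[1]$. Then
\[
T(A\op0)\,i_\Gamma=\pm(i_C\ot i_{\Gamma\op C[1]})\,T(A),
\]
and the sign depends only on $\dim C_\pm$ and $\dim\Gamma_\pm$.
\end{enumerate}

The formula in (K1) shows at once:
\begin{enumerate}
\item[(K5)] In index zero, $P_0$ is unchanged when the same exact complex is added to $D$ and to $E$.
\end{enumerate}

For an even invertible operator $g$ whose components have determinants, we write $\Ber(g):=\det(g_+)/\det(g_-)$.

\begin{lemma}\label{l:finconj}
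If $w$ is even and invertible and $w-1$ has finite rank, then $P_0(D^w,D)=\Ber(w)^{-1}|w|$.
\end{lemma}
\begin{proof}
By (K2) we may assume that $\Ind D=0$. Choose $L$ as in (K1), and extend $L^{-1}$ by zero on $\im\sigma_+$ to a map $M$. Then $(\sigma_++L)(\sigma_-+M)=1$. For $D^w$ we use $wd^\dagger w^{-1}$ and $w_+Mw_-^{-1}$. The operator in (K1) becomes $(\sigma_++L)w_+(\sigma_-+M)w_-^{-1}$, which has determinant $\Ber(w)$. Now take $t=w_-Ls$.
\end{proof}

We also need the standard stability of exactness.

\begin{lemma}\label{l:stable}
Let $d^2=0$ and $\Ker d=\im d$ on a Banach space. Then $\Ker\delta=\im\delta$ for every square zero operator $\delta$ sufficiently close to $d$.
\end{lemma}
\begin{proof}
By the open mapping theorem there is a $c$ such that each $x\in\Ker d$ has a preimage of norm at most $c\|x\|$. Let $\varepsilon=\|\delta-d\|$ and $\delta x=0$. Choose $x_1$ with $dx_1=dx$ and $\|x_1\|\leq c\varepsilon\|x\|$. Then choose $y$ with $dy=x-x_1$ and $\|y\|\leq c(1+c\varepsilon)\|x\|$. The $\delta$-cycle $x-\delta y$ has norm at most $c\varepsilon(2+c\varepsilon)\|x\|$. For small $\varepsilon$ we may iterate and sum.
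\end{proof}

\section{Gaussian operator ideals}\label{s:ideal}
\emph{In this section $X$ and $Y$ are Banach spaces, and $H$ is a separable Hilbert space with orthonormal basis $(e_i)$.}

\subsection{Gaussian nuclear operators}
Let $\omega=(\omega_i)$ be independent standard complex Gaussian variables, realized as the coordinates of a product space $\Omega_H$. An operator $\alpha:H\to Y$ is \emph{$\gamma$-radonifying}, $\alpha\in\gamma(H,Y)$, if $\alpha(\omega):=\sum_i\omega_i\alpha e_i$ converges in $L^2(\Omega_H;Y)$. The $L^2$-norm is written $\|\alpha\|_\gamma$. These operators are compact and form a Banach space which does not depend on the basis. They satisfy $\|a\alpha b\|_\gamma\leq\|a\|\|\alpha\|_\gamma\|b\|$, see \cite{vN}. By the triangle inequality, a row $(\alpha_j):\bigoplus_jH_j\to Y$ has norm at most $\sum_j\|\alpha_j\|_\gamma$.

Let $\gamma^t(X,H)$ be the Banach space of operators $\beta:X\to H$ whose transpose $\beta^t$ is $\gamma$-radonifying, with $\|\beta\|_\gamma:=\|\beta^t\|_\gamma$. Thus $\sN(X,Y)$ consists of the products $\alpha\beta$ with $\alpha\in\gamma(H,Y)$ and $\beta\in\gamma^t(X,H)$. Factorizing each $K_j$ with factors of equal norm and taking direct sums gives
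\begin{equation}\label{eq:half}
\nu_\gamma\Big(\sum_jK_j\Big)^{1/2}\leq\sum_j\nu_\gamma(K_j)^{1/2}.
\end{equation}
Hence $\sN$ is an operator ideal. The $\gamma$-holomorphic families are stable under sums and under multiplication by norm holomorphic families. They include all holomorphic families with a finite dimensional domain or codomain.

A $\gamma$-holomorphic family in one variable can be written near $0$ as
\begin{equation}\label{eq:factor}
K_z=\alpha\beta_z,\qquad \alpha\in\gamma(H,Y),\quad z\mapsto\beta_z\in\gamma^t(X,H)\text{ holomorphic}.
\end{equation}
Indeed, write $K_n=\alpha_n\beta_n$ with $\|\alpha_n\|_\gamma\leq2^{-n}$ and $\|\beta_n\|_\gamma\leq(2R)^{n+1}$. Then take the row $\alpha=(\alpha_n)$ and the column $\beta_z=(z^n\beta_n)$.

\begin{lemma}\label{l:examples}
\begin{enumerate}
\item Between Hilbert spaces, $\nu_\gamma$ is the trace norm.
\item If $Y$ has type $p$, $X^*$ has type $q$ and $1/r\geq1/p+1/q$, then $\nu_\gamma\leq c\,\nu_r$ for a constant $c$.
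\item An operator with approximation numbers in $\ell^s$, $s<1$, is Gaussian nuclear.
\end{enumerate}
\end{lemma}
\begin{proof}
For Hilbert spaces $\|\cdot\|_\gamma$ is the Hilbert--Schmidt norm, which gives (1).

In (2) we may assume that $1/r=1/p+1/q$ and that $\lambda_i\geq0$. Write the operator as $\sum_i(\lambda_i^{r/q}x_i^*)(\cdot)\,(\lambda_i^{r/p}y_i)$ and apply the two type inequalities.

For (3) we use a theorem of Figiel, Tomczak-Jaegermann and Pisier, \cite[Chapter 3]{Pis}. Every $n$-dimensional real normed space $V$ admits an isomorphism $u:\ell^2_n\to V$ with $\|u\|_\gamma\|(u^{-1})^t\|_\gamma\leq cn\log(n+1)$. Apply this to the range of an operator $K$ of rank $n$ and take complex linear parts. This gives $\nu_\gamma(K)\leq c'n\log(n+1)\|K\|$. An operator as in (3) is a sum $\sum_jK_j$ with $\operatorname{rank}K_j=O(2^j)$ and $\|K_j\|=O(2^{-j/s})$, so \eqref{eq:half} applies.
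\end{proof}

\subsection{A larger ideal with a determinant}
For $v=\sum_iv_ie_i$ put $\zeta(v):=\sum_iv_i\overline{\omega_i}$. The \emph{linear part} of $f\in L^2(\Omega_H;Y)$ is the bounded operator
\[
\Lambda f:H\to Y,\qquad(\Lambda f)v:=\EE[\zeta(v)f].
\]
We have $\Lambda(\alpha(\omega))=\alpha$ for $\alpha\in\gamma(H,Y)$.

\begin{dfn}
Let $\sG(X,Y)$ be the set of operators $(\Lambda f)\beta$ with $f\in L^2(\Omega_H;Y)$ and $\beta\in\gamma^t(X,H)$ for some $H$. A family in one variable is \emph{$\sG$-holomorphic} if it has this form locally, with $f$ and $\beta$ holomorphic.
\end{dfn}

On $H_1\op H_2$ the row $(\Lambda f_1,\Lambda f_2)$ equals $\Lambda(f_1+f_2)$, by independence. So $\sG$ is an ideal of compact operators containing $\sN$. The $\sG$-holomorphic families contain the $\gamma$-holomorphic ones and have the same stability properties.

\begin{lemma}\label{l:det}
The eigenvalues $\lambda_i$ of $L\in\sG(X)$, counted with algebraic multiplicity, are absolutely summable. The function $\det(1+L):=\prod_i(1+\lambda_i)$ is multiplicative, and it is holomorphic along $\sG$-holomorphic families.
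\end{lemma}
\begin{proof}
Let $L=\alpha\beta$ with $\alpha=\Lambda f$. For finite orthonormal systems $(u_i)$ and $(v_i)$ in $H$, the $\zeta(u_i)$ are independent standard Gaussians. Therefore
\[
\Big|\sum_i\langle\beta\alpha u_i,v_i\rangle\Big|=\Big|\EE\Big[\Big(\sum_i\zeta(u_i)\,\beta^t\langle\cdot,v_i\rangle\Big)(f)\Big]\Big|\leq\|\beta\|_\gamma\|f\|_2 .
\]
So $\beta\alpha$ is of trace class, with trace norm at most $\|\beta\|_\gamma\|f\|_2$. The operators $\alpha\beta$ and $\beta\alpha$ have the same non-zero eigenvalues and multiplicities. Hence $\det(1+L)$ is the Fredholm determinant of $1+\beta\alpha$ on $H$, by the product formula, \cite[Chapter 3]{Sim}. This proves summability and holomorphy.

Any two elements of $\sG(X)$ can be written as $\alpha\beta_1$ and $\alpha\beta_2$ with the same $\alpha$. Put $\beta=\beta_1+\beta_2+\beta_1\alpha\beta_2$. Then
\[
(1+\alpha\beta_1)(1+\alpha\beta_2)=1+\alpha\beta,\qquad(1+\beta_1\alpha)(1+\beta_2\alpha)=1+\beta\alpha,
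\]
which proves multiplicativity.
\end{proof}

Thus $\Ber$ is a character of the group of even invertible elements of $1+\sG(X)$. It is invariant under conjugation by bounded even isomorphisms.

\subsection{Second quantization}
For a contraction $b$ on $H$, Mehler's formula
\[
(M_bf)(\omega):=\EE_{\omega'}\,f\big(b\omega+(1-bb^*)^{1/2}\omega'\big)
\]
defines a Markov operator which preserves the Gaussian measure, \cite[Chapter 4]{Jan}. It is therefore a contraction on $L^2(\Omega_H;Y)$ for every $Y$. It preserves means and commutes with operators acting on $Y$. Computing covariances gives the usual rules
\begin{equation}\label{eq:mehler}
\begin{gathered}
M_bM_c=M_{cb},\qquad M_1=1,\qquad M_0=\EE,\\
\Lambda(M_bf)=(\Lambda f)b,\qquad M_b(\alpha(\omega))=(\alpha b)(\omega).
\end{gathered}
\end{equation}

\section{Intertwiners of exact complexes}\label{s:int}
\emph{In this section $d_z$ and $\delta_z$ are holomorphic families of differentials on $X$, defined near $0\in\cc$. We assume that $d_0$ is exact and that $K_z:=\delta_z-d_z$ is $\gamma$-holomorphic.}

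\begin{prop}\label{p:int}
Near $0$ there is a $\sG$-holomorphic family of even operators $L_z$ with
\[
d_zL_z-L_z\delta_z=K_z .
\]
Equivalently, $1+L_z:(X,\delta_z)\to(X,d_z)$ is a chain map.

Moreover, there are even finite rank operators $L^{(m)}$ such that $L^{(m)}\to L_0$ in operator norm and $d_0L^{(m)}-L^{(m)}\delta_0\to K_0$ with respect to $\nu_\gamma$.
\end{prop}

The grading is ignored until the end of the proof. We first move the range of $K_z$ into a complex of Hilbert spaces.

\begin{lemma}\label{l:hilb}
There is a factorization \eqref{eq:factor} in which $\alpha$ is injective, together with a holomorphic family of operators $d^H_z$ on $H$, such that near $0$
\[
\alpha d_z^H=d_z\alpha,\qquad(d^H_z)^2=0,\qquad d_z^H\beta_z+\beta_z\delta_z=0 .
\]
\end{lemma}
\begin{proof}
Start from any factorization $K_z=\alpha_0\beta^0_z$ as in \eqref{eq:factor}, through a space $H_0$. Write $d_z=\sum_kz^kd_{(k)}$ with $\|d_{(k)}\|\leq R^{k+1}$, and put $a_k:=(4R)^{-k-1}d_{(k)}$. Then $\sum_k\|a_k\|\leq1/3$.

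For a finite word $w=k_1\dots k_m$ let $a_w:=a_{k_1}\cdots a_{k_m}$, so that $\sum_w\|a_w\|\leq3/2$. The row
\[
\mathbf a:=(a_w\alpha_0)_w:\bigoplus_wH_0\to X
\]
is therefore $\gamma$-radonifying. It satisfies $a_k\mathbf a=\mathbf aV_k$, where $V_k$ is the isometry induced by $w\mapsto kw$.

Let $H:=(\Ker\mathbf a)^\perp$ and $\alpha:=\mathbf a|_H$. The compression $a_k^H$ of $V_k$ to $H$ is a contraction with $\alpha a_k^H=a_k\alpha$. Put $d_z^H:=\sum_kz^k(4R)^{k+1}a_k^H$. Let $\beta_z$ be $\beta^0_z$, placed in the summand of the empty word and projected to $H$. Then $K_z=\alpha\beta_z$ and $\alpha d^H_z=d_z\alpha$.

The other two identities follow from the injectivity of $\alpha$, since $d_z^2=0$ and $d_zK_z+K_z\delta_z=0$.
\end{proof}

The next lemma replaces the missing contraction.

\begin{lemma}\label{l:homotopy}
Near $0$ there is a holomorphic family $f_z\in L^2(\Omega_H;X)$ such that $h_z:=\Lambda f_z$ satisfies
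\[
d_zh_z+h_zd^H_z=\alpha .
\]
\end{lemma}
\begin{proof}
Let $\wt X$ be the Banach space of power series $\sum_kz^kx_k$ with norm $\sum_k2^{-k}\|x_k\|$. Let $\wt H$ be the Hilbert space of power series with square summable coefficients in $H$.

After rescaling $z$, multiplication by $d_z$ and by $d_z^H$ defines bounded square zero operators $\wt d$ on $\wt X$ and $b$ on $\wt H$. The operator $d_0$, acting on coefficients, is exact on $\wt X$. By Lemma \ref{l:stable} we may rescale further so that $\wt d$ is exact.

Multiplication by $z$ is an isometry $S$ on $\wt H$ and an operator $Z$ of norm at most $1/2$ on $\wt X$. Applying $\alpha$ to the coefficients gives $\wt\alpha\in\gamma(\wt H,\wt X)$, since $\sum_k2^{-k}\|\alpha\|_\gamma<\infty$. We have
\[
\wt\alpha b=\wt d\wt\alpha,\qquad\wt\alpha S=Z\wt\alpha,\qquad bS=Sb .
\]

Let $\sC\subseteq L^2(\Omega_{\wt H};\wt X)$ be the subspace of functions with mean zero. The operator $\wt d$, acting pointwise, is exact on $\sC$. Indeed, the open surjection $\wt X\to\Ker\wt d$ induces a surjection of Bochner spaces, and we may subtract the mean from a preimage.

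Fix $c>\|b\|$ and define operators on $\sC$ by
\[
N:=cM_{b/c},\qquad\partial_\pm:=\wt d\pm N,\qquad\theta:=M_S-Z .
\]
By \eqref{eq:mehler}, $N^2=c^2M_0=0$ on $\sC$. So $\partial_+\partial_-=\partial_-\partial_+=0$. The operator $\theta$ commutes with $\partial_\pm$. It is surjective, because $\theta M_{S^*}=1-ZM_{S^*}$ is invertible.

We claim that
\begin{equation}\label{eq:exact}
\Ker\partial_\mp=\im\partial_\pm .
\end{equation}
Let $e$ be the orthogonal projection onto $(\Ker b)^\perp$, and let $Q:=M_e$. Then $Q$ is an idempotent commuting with $\wt d$. Since $be=b$ and $eb=0$, we have $QN=N$ and $NQ=0$.

Suppose that $\partial_\mp f=0$. Applying $1-Q$ gives $\wt d(1-Q)f=0$. Hence $(1-Q)f=\wt dg_1$ for some $g_1\in(1-Q)\sC$. The element $f':=f-\partial_\pm g_1$ lies in $Q\sC\cap\Ker\partial_\mp$. As $N$ vanishes on $Q\sC$, we get $\wt df'=0$. Thus $f'=\wt dg_2=\partial_\pm g_2$ for some $g_2\in Q\sC$. This proves \eqref{eq:exact}.

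Now consider $a:=\wt\alpha(\omega)\in\sC$. By \eqref{eq:mehler} it satisfies $\partial_-a=0$ and $\theta a=0$. Write $a=\partial_+g_0$. Then $\theta g_0\in\Ker\partial_+$. By \eqref{eq:exact} and the surjectivity of $\theta$, we have $\theta g_0=\partial_-\theta k$ for some $k\in\sC$. So $g:=g_0-\partial_-k$ satisfies $\partial_+g=a$ and $\theta g=0$. For its linear part $\wt h:=\Lambda g$ this means that
\[
\wt d\,\wt h+\wt hb=\wt\alpha,\qquad\wt hS=Z\wt h .
\]

Identify $H$ with the constant series. For $|z|<1/2$ let $\operatorname{ev}_z:\wt X\to X$ be evaluation, and put $h_z:=\operatorname{ev}_z\wt h|_H$. The second identity gives $\operatorname{ev}_z\wt hb|_H=h_zd_z^H$. The first then gives $d_zh_z+h_zd_z^H=\alpha$. Finally, $h_z=\Lambda f_z$, where $f_z$ is the conditional expectation of $\operatorname{ev}_zg$ given the coordinates belonging to $H$. This is holomorphic in $z$.
\end{proof}

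\begin{proof}[Proof of Proposition \ref{p:int}]
Put $L_z:=h_z\beta_z$. By the two lemmas,
\[
d_zL_z-L_z\delta_z=(d_zh_z+h_zd_z^H)\beta_z=K_z .
\]

For the approximation we work at $z=0$. Let $d_0^H=V\rho$ be the polar decomposition. On $(\Ker d_0^H)^\perp$ the spectral theorem gives $\rho=\rho'J$, where $\rho'=2^{\lfloor\log_2\rho\rfloor}$ and $1\leq J\leq2$. Extend $J$ by the identity on $\Ker d_0^H$, which contains $\im V$. Then $Jd_0^HJ^{-1}=V\rho'$.

The operator $\rho'$ has an orthonormal basis of eigenvectors. So $V\rho'$ is an orthogonal sum of operators on spaces of dimension at most two. Hence it commutes with a sequence of finite rank orthogonal projections $q_m$ increasing to $1$.

The operators $p_m:=J^{-1}q_mJ$ commute with $d_0^H$. Put $L^{(m)}:=h_0p_m\beta_0$. The computation above gives $d_0L^{(m)}-L^{(m)}\delta_0=\alpha p_m\beta_0$. This converges to $K_0$ in $\nu_\gamma$, because $\|\alpha J^{-1}(1-q_m)\|_\gamma\to0$. Also $L^{(m)}\to L_0$ in norm, because $\beta_0$ is compact.

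Since $d_z$, $\delta_z$ and $K_z$ are odd, we may finally replace $L_z$ and $L^{(m)}$ by their even parts.
\end{proof}

\section{Perturbation isomorphisms}\label{s:per}
\emph{In this section $D=(X,d)$ and $E=(X,\delta)$ are Fredholm complexes with $\delta-d\in\sN(X)$.}

Let $C$ be the homology of $D$ with reversed parity, and let $F:C\to X$ be an odd linear choice of representing cycles. Then
\begin{equation}\label{eq:hat}
\wh d:=\begin{pmatrix}d&F\\0&0\end{pmatrix}
\end{equation}
is an exact differential on $X\op C$.

\begin{lemma}\label{l:exist}
There is an even invertible $\psi\in1+\sG(X)$ such that $\psi\delta-d\psi$ has finite rank. In particular $\Ind D=\Ind E$.

Moreover, there are even operators $\psi^{(m)}\to\psi$ such that $\psi^{(m)}-1$ has finite rank and $\psi^{(m)}\delta-d\psi^{(m)}\to\psi\delta-d\psi$ with respect to $\nu_\gamma$.
\end{lemma}
\begin{proof}
Apply Proposition \ref{p:int} to the constant families $\wh d$ and $\delta\op0$. The upper left corner of the chain map equation reads
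\[
d(1+L_{11})+FL_{21}=(1+L_{11})\delta .
\]
Since $L_{11}$ is compact, $\psi:=1+L_{11}+v$ is invertible for some even $v$ of finite rank. Then $E^\psi$ is a finite rank perturbation of $D$, so the indices agree.

Put $\psi^{(m)}:=1+L^{(m)}_{11}+v$. We have $FL^{(m)}_{21}\to FL_{21}$ in $\nu_\gamma$, because $C$ is finite dimensional. The last claim now follows from the proposition.
\end{proof}

\begin{dfn}\label{d:P}
Choose an even invertible $g\in1+\sG(X)$ such that $E$ is a finite rank perturbation of $D^g$, for instance $g=\psi^{-1}$. The \emph{perturbation isomorphism} is
\[
P(E,D):=\Ber(g)^{-1}\,P_0(E,D^g)\,|g|\;:\;|D|\to|E| .
\]
\end{dfn}

Independence of $g$ rests on the following strengthening of Lemma \ref{l:finconj}.

\begin{lemma}\label{l:conj}
Let $u\in1+\sG(X)$ be even and invertible, and suppose that $du-ud$ has finite rank. Then $P_0(D^u,D)=\Ber(u)^{-1}|u|$.
\end{lemma}
\begin{proof}
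Suppose first that $u$ commutes with $d$. For an eigenvalue $\lambda\neq1$ of $u$, the Riesz subspace $X_\lambda$ is a finite dimensional direct summand of the complex. Its homology is the generalized $\lambda$-eigenspace of the map induced by $u$ on $H(D)$. Since $X_\lambda$ and its homology have the same Euler characteristic, Lemma \ref{l:det} shows that $|u|$ is multiplication by $\Ber(u)$. This is the claim in the present case.

In general put $R:=du-ud$, so that $dR+Rd=0$. The image of $d$ is closed, being an operator range of finite codimension in $\Ker d$. By the Hahn--Banach theorem there is a bounded even projection $\pi$ onto a space of representing cycles, with $\pi d=d\pi=0$. The subcomplex $\Ker\pi$ is exact. Let $s$ be an odd contraction of it, linear but possibly unbounded. Then
\[
v:=s(1-\pi)R+\pi u
\]
is even, bounded and of finite rank, and
\[
dv-vd=(ds+sd)(1-\pi)R+\pi R=R .
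\]
Thus $u-v$ is a chain map. Its Riesz projection $e$ at $0$ is a chain map of finite rank. Hence $u':=(u-v)(1-e)+e$ is a chain automorphism in $1+\sG(X)$, and $u=wu'$ with $w-1$ of finite rank. We have $D^u=D^w$. The result follows from Lemma \ref{l:finconj} for $w$ and the first case for $u'$.
\end{proof}

\begin{thm}\label{t:alg}
The isomorphism $P(E,D)$ does not depend on $g$. It agrees with $P_0$ on finite rank perturbations, is transitive, and is natural under bounded even isomorphisms. It satisfies \textup{(K2)} and \textup{(K5)}.
\end{thm}
\begin{proof}
Let $ug$ be a second choice. Then Lemma \ref{l:conj} applies to $u$ and $D^g$, and gives
\[
\Ber(ug)^{-1}P_0(E,D^{ug})|ug|=\Ber(g)^{-1}P_0(E,D^{ug})P_0(D^{ug},D^g)|g| .
\]
By transitivity of $P_0$ this is the value obtained from $g$. The choice $g=1$ shows that $P$ extends $P_0$.

If $g$ is a choice for $(D,E)$ and $g'$ is a choice for $(E,E')$, then $g'g$ is a choice for $(D,E')$. Naturality of $P_0$ gives $|g'|P_0(E,D^g)=P_0(E^{g'},D^{g'g})|g'|$. Hence $P(E',E)P(E,D)=P(E',D)$.

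Naturality of $P$ follows by conjugating $g$. For (K2) and (K5) use $g\op1$.
\end{proof}

For exact complexes $P$ is a number. Transitivity and (K5) then give
\begin{equation}\label{eq:sum}
P(E\op E',D\op D')=P(E,D)\,P(E',D').
\end{equation}

\section{Local trivializations of determinant line bundles}\label{s:triv}
\emph{In this section $D_z=(X,d_z)$ is a holomorphic family over $U\subseteq\cc^k$.}

We use the notion of trivialization from \cite[\S7]{KN}, with a $\zz/2\zz$-grading.

\begin{dfn}
A \emph{trivialization} of $D$ over an open set $V\subseteq U$ consists of a finite dimensional graded space $C$ with a basis, and a holomorphic family of exact complexes $\wh D_z$ on $X\op C$ with differentials of the form $\left(\begin{smallmatrix}d_z&F_z\\0&c_z\end{smallmatrix}\right)$. It determines isomorphisms
\[
\Phi_{\wh D}(z):=P_0(\wh D_z,D_z\op C)\,i_C:|D_z|\to\cc,\qquad z\in V .
\]
\end{dfn}

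Without a lowest degree, the maps $F_z$ and $c_z$ must be found simultaneously from a quadratic equation. We solve it by the power series method familiar from deformation theory.

\begin{lemma}\label{l:triv}
Trivializations exist near every point of $U$.
\end{lemma}
\begin{proof}
We work near $0$. Let $\wh d_0$ be the exact differential \eqref{eq:hat} associated with $D_0$. Let $\pi:X\op C\to C$ be the projection, and put $u:=\wh d_0|_C$ and $\Delta_z:=(d_z-d_0)\op0$. We look for
\[
\wh d_z=\wh d_0+\Delta_z+v_z\pi,
\]
where $v_z=\sum_{\mu\neq0}z^\mu v_\mu$ is an odd map $C\to X\op C$. For any such $v_z$ we have $\wh d_z^{\,2}=R_z\pi$, where
\[
R_z=\wh d_0v_z+\Delta_z(u+v_z)+v_z\pi v_z .
\]
Since $\wh d_z$ commutes with its square, $\wh d_zR_z=R_z\pi v_z$.

Suppose that the $v_\mu$ with $|\mu|<m$ have been chosen, the others being zero for the moment, and that $R_z=O(|z|^m)$. The last identity shows that the coefficients $R_\mu$ with $|\mu|=m$ satisfy $\wh d_0R_\mu=0$. The differential $\wh d_0$ is exact and $C$ is finite dimensional. So there are odd maps $v_\mu$ with $\wh d_0v_\mu=-R_\mu$ and $\|v_\mu\|\leq M\|R_\mu\|$, where $M$ is independent of $\mu$. Adding these terms gives $R_z=O(|z|^{m+1})$.

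For convergence, let $s_m:=\sum_{|\mu|\leq m}\rho^{|\mu|}\|v_\mu\|$ and $a(\rho):=\sum_\mu\rho^{|\mu|}\|\Delta_\mu\|$. Then
\[
s_m\leq M\big(a(\rho)(\|u\|+s_{m-1})+s_{m-1}^2\big).
\]
Since $a(\rho)\to0$ as $\rho\to0$, induction gives $s_m\leq1/(2M)$ for all $m$ when $\rho$ is small. Thus $v_z$ converges near $0$ and $\wh d_z^{\,2}=0$. Exactness near $0$ follows from Lemma \ref{l:stable}.
\end{proof}

\begin{lemma}\label{l:enlarge}
Adding a fixed finite dimensional exact complex $W$ to a trivialization multiplies $\Phi_{\wh D}$ by a non-zero constant.
\end{lemma}
\begin{proof}
Let $W_0$ be the underlying space of $W$, with zero differential. By transitivity and (K2),
\[
\Phi_{\wh D\op W}(z)=P_0(\wh D_z\op W,\wh D_z\op W_0)\,i_{W_0}\,\Phi_{\wh D}(z).
\]
By (K5) the factor in front of $\Phi_{\wh D}(z)$ is the constant $P_0(W,W_0)\,i_{W_0}$.
\end{proof}

\section{Analyticity of the perturbation and torsion isomorphisms}\label{s:ana}
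\emph{In the first two results of this section, $D_z=(X,d_z)$ and $E_z=(X,\delta_z)$ are holomorphic families and $\delta_z-d_z$ is $\gamma$-holomorphic.}

\begin{prop}\label{p:exacthol}
If all $D_z$ and $E_z$ are exact, then $z\mapsto P(E_z,D_z)\in\cc^*$ is holomorphic.
\end{prop}
\begin{proof}
By Hartogs' theorem on separate holomorphy, we may work in one variable near $0$. Let $\varphi_z=1+L_z:E_z\to D_z$ be the chain map of Proposition \ref{p:int}. It need not be invertible, so we enlarge it.

Choose a bounded even map $\eta:X\to V$ into a finite dimensional graded space, injective on $\Ker\varphi_0$. Let $W':=V\op V[1]$ with the exact differential $(v,v')\mapsto(v',0)$. Then
\[
\varphi'_z:=(\varphi_z,\eta,\eta\delta_z):E_z\to D_z\op W'
\]
is a chain map, and $\varphi_0'$ is injective. The cokernel $W$ of $\varphi'_0$ is an exact complex, by the long exact sequence. Since $L_0$ is compact, $\dim W_\pm=\dim W'_\pm$.

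Choose an odd contraction $s$ of $W$ and an even linear section $j:W\to X\op W'$ of the quotient map. Then
\[
j_z:=(d_z\op d_{W'})js+jsd_W:W\to D_z\op W'
\]
is a chain map, and $j_0$ is again a section. Hence the chain map
\[
G_z:=(\varphi_z',j_z):E_z\op W\to D_z\op W'
\]
is invertible at $0$, and therefore near $0$.

Identify the graded spaces underlying $W$ and $W'$. Then $G_z-1$ is $\sG$-holomorphic and $D_z\op W'=(E_z\op W)^{G_z}$. Definition \ref{d:P} and \eqref{eq:sum} give
\[
P(E_z,D_z)\,P_0(W,W')=\Ber(G_z).
\]
The right hand side is holomorphic by Lemma \ref{l:det}.
\end{proof}

\begin{thm}\label{t:hol}
For all trivializations $\wh D$ of $D$ and $\wh E$ of $E$, the function $\Phi_{\wh E}\,P(E,D)\,\Phi_{\wh D}^{-1}$ is holomorphic where it is defined.
\end{thm}
\begin{proof}
The finite dimensional spaces in the two trivializations have the same index, by Lemma \ref{l:exist}. By Lemma \ref{l:enlarge} we may therefore assume that they are the same space $C$. Theorem \ref{t:alg} then yields
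\[
\Phi_{\wh E}\,P(E,D)\,\Phi_{\wh D}^{-1}=P(\wh E,E\op C)\,P(E\op C,D\op C)\,P(D\op C,\wh D)=P(\wh E,\wh D).
\]
The differentials of $\wh E$ and $\wh D$ differ by $(\delta_z-d_z)\op0$ plus a holomorphic family factoring through the projection onto $C$. So Proposition \ref{p:exacthol} applies.
\end{proof}

Taking $E=D$, we see that the maps $\Phi_{\wh D}$ have holomorphic transition functions. This defines the holomorphic line bundle $|D|$. For general $E$, the theorem says that $P$ has property (3) of Theorem \ref{t:B}.

\begin{proof}[Proof of Theorem \ref{t:A}]
It remains to treat $T(A_z)$ for $A_z:(X,d_z)\to(Y,\delta_z)$. With Lemma \ref{l:triv} available, we can follow the argument of \cite[\S9]{KN}.

Near a given point choose a trivialization $\wh E$ of $E$, on $Y\op\Gamma$. Let $\iota:E_z\to\wh E_z$ be the inclusion, which is a chain map. Choose a trivialization of the family $C^{\iota A}$, and call its finite dimensional space $C[1]$. On $(Y\op\Gamma)\op X[1]\op C[1]$ its differential has the form
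\[
\begin{pmatrix}\wh\delta_z&\iota A_z&B_z\\0&-d_z&-F_z\\0&0&-c_z\end{pmatrix}.
\]
This is the cone of a chain map $\wh A_z=(\iota A_z,B_z):\wh D_z\to\wh E_z$, where $\wh D_z$ has differential $\left(\begin{smallmatrix}d_z&F_z\\0&c_z\end{smallmatrix}\right)$. The cone and $\wh E_z$ are exact, hence so is $\wh D_z$. Thus $\wh D$ is a trivialization of $D$. After reordering the summands, $C^{\wh A}$ is a trivialization of $C^A$.

Apply (K3) to $A_z\op0$ and $\wh A_z$, and use $T(\wh A_z)=1$ and (K4). The result is
\[
(\Phi_{\wh D}\ot\Phi_{C^{\wh A}})\,T(A_z)\,\Phi_{\wh E}^{-1}=\pm1,
\]
with a sign independent of $z$. So $T(A_z)$ is holomorphic.
\end{proof}

\section{Invariance and uniqueness}\label{s:inv}
Analyticity allows us to reduce Theorem \ref{t:C} to the case of zero chain maps.

\begin{proof}[Proof of Theorem \ref{t:C}]
For $t\in\cc$ consider the diagram associated with $tA$ and $tB$. Let $\kappa(t)\in\cc^*$ be the ratio of its two composites. By Theorems \ref{t:A} and \ref{t:hol}, $\kappa$ is holomorphic.

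For $t\neq0$, multiplication by $t$ on $X^1$ and the identity on $X^2$ give an isomorphism from the triangles of $tA$ and $tB$ to those of $A$ and $B$. Naturality of $T$ and $P$ yields $\kappa(t)=\kappa(1)$. Hence $\kappa(1)=\kappa(0)$.

For $t=0$, choose $g_j$ for the pair $(D^j,E^j)$ as in Definition \ref{d:P}. For the cones we may use $g=g_2\op g_1[1]$. Then $\Ber(g_1)\Ber(g)=\Ber(g_2)$, so the scalar factors in the two composites agree. By naturality of $T$, what remains is (K3) for the zero maps $(D^1)^{g_1}\to(D^2)^{g_2}$ and $E^1\to E^2$. Thus $\kappa(0)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:B}]
Existence is contained in Theorems \ref{t:alg} and \ref{t:hol}. Let $P'$ be another assignment with properties (1)--(3). Fix a pair $D,E$, and take $\psi$ and $\psi^{(m)}$ from Lemma \ref{l:exist}.

Put $\chi_m(z):=\prod_{i=1}^m(1-2^iz)$, and let $c_m$ be the sum of the moduli of its coefficients. After passing to a subsequence, the operators $u_m:=\psi^{(m+1)}-\psi^{(m)}$ satisfy
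\[
\|u_m\|+\nu_\gamma(u_m\delta-du_m)\leq4^{-m}/c_m .
\]
Define a holomorphic family on the unit disc by
\[
\psi_z:=\psi^{(1)}+\sum_{m\geq1}\chi_m(z)u_m .
\]
Then $\psi_0=\psi$, and $\psi_z-1$ has finite rank at each point $z=2^{-i}$, $i\geq1$. By \eqref{eq:half}, the family $\psi_z\delta-d\psi_z$ is $\gamma$-holomorphic near $0$.

For small $z$ let $E_z:=E^{\psi_z}$. Its differential differs from $d$, and hence from $\delta$, by a $\gamma$-holomorphic family. So $P'(E_z,E)/P(E_z,E)$ is holomorphic near $0$. By (1) it equals $1$ at $z=2^{-i}$ for large $i$, and therefore also at $0$. Finally, $E_0$ is a finite rank perturbation of $D$. By (1) and (2),
\[
P'(E,D)=P'(E_0,E)^{-1}P_0(E_0,D)=P(E,D).\qedhere
\]
\end{proof}

\section{The critical exponent}\label{s:crit}
The positive statements in Theorem \ref{t:D} follow from Theorem \ref{t:B} and Lemma \ref{l:examples}. We now prove the negative ones. If $1/r<1/p+1/q$, this inequality survives a small increase of $p$ or $q$. So we may assume that $p,q\in(1,2]$. Let $q'$ be the exponent conjugate to $q$.

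\subsection{The building blocks}
Write $L^s_N$ for $\cc^N$ with the $L^s$-norm of the normalized counting measure. We use Kashin's theorem in the following form, \cite[Chapter 6]{Pis}. There is a constant $\kappa$ such that, with probability greater than $1/2$, a random subspace of $\mathbb R^{3n}$ of dimension $2n$ satisfies $\|x\|_2\leq\kappa\|x\|_1$ for all its elements.

Let $N=3n$. Take a random orthogonal decomposition into three subspaces of dimension $n$, complexify, and double $\kappa$. We obtain an orthogonal decomposition $L^2_N=Z\op Z_1\op Z_2$ such that
\begin{equation}\label{eq:kashin}
\|x\|_2\leq\kappa\|x\|_1\qquad\text{for }x\in Z\op Z_1\text{ and for }x\in Z\op Z_2 .
\end{equation}

Let $B_n$ be the subspace $Z\op Z_1$ of $L^{q'}_N$, and let $Q_n:=L^p_N/Z_1$. Let $b_n:B_n\to Q_n$ be induced by the identity of $\cc^N$. It is a contraction of rank $n$. It gives an exact complex
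\[
D_n:\qquad0\to Z_1\to B_n\xrightarrow{\ b_n\ }Q_n\to Q_n/\im b_n\to0,
\]
which we place in degrees $3,2,1,0$.

\begin{lemma}\label{l:block}
\begin{enumerate}
\item Every cycle $y$ of $D_n$ which is homogeneous in degree has a preimage of norm at most $\kappa^2\|y\|$.
\item $\nu_r(b_n)\leq N^{1+1/r-1/p-1/q}$.
\item If $D_n(t)$ is obtained by replacing $b_n$ with $(1+t)b_n$, $t\neq-1$, then $D_n(t)=D_n^w$ for an even isomorphism $w$ with $\Ber(w)^{-1}=(1+t)^n$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1) only the map $b_n$ requires an argument. Every element of its image is $x+Z_1$ with $x\in Z$. For $x_1\in Z_1$, orthogonality and \eqref{eq:kashin} give
\[
\|x\|_2\leq\|x+x_1\|_2\leq\kappa\|x+x_1\|_p .
\]
So $\|x\|_2\leq\kappa\|x+Z_1\|_{Q_n}$. On the other hand, by duality and \eqref{eq:kashin},
\[
\min_{x_1\in Z_1}\|x+x_1\|_\infty=\sup\{|\langle x,y\rangle|:y\in Z\op Z_2,\ \|y\|_1\leq1\}\leq\kappa\|x\|_2 .
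\]
Together these estimates prove (1).

For (2), expand the identity in coordinates. There are $N$ terms. A coordinate functional has norm $N^{1/q'}$ on $L^{q'}_N$, and a coordinate vector has norm $N^{-1/p}$ in $L^p_N$.

For (3), let $w$ be multiplication by $1+t$ in degrees $1$ and $0$, and the identity in the other degrees. The spaces in degrees $1$ and $0$ have dimensions $2n$ and $n$.
\end{proof}

\subsection{Proof of the negative statements}
Let $D=(X,d)$ be the $\ell^2$-direct sum of the $D_n$. It is exact by Lemma \ref{l:block}(1). The space $L^s$ has type $\min(s,2)$ for $1<s<\infty$, and type passes to subspaces, quotients and $\ell^2$-sums with uniform constants. Hence $X$ has type $p$ and $X^*$ has type $q$.

Regard $b_n$ as an odd operator on $X$, and put $\nu:=\nu_r$. Since $1/r<1/p+1/q$, Lemma \ref{l:block}(2) gives
\begin{equation}\label{eq:small}
\nu(b_n)=o(n).
\end{equation}
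For the statement about Hilbert spaces, take instead $p=q=2$ and let $\nu$ be the Schatten norm of order $s>1$. Then $X$ is a Hilbert space and $\nu(b_n)\leq n^{1/s}$, so \eqref{eq:small} holds again. The rest of the argument covers both cases.

Put $\chi_m(z):=z\prod_{i=1}^{m-1}(z-2^{-i})$, and let $c_m$ be the sum of the moduli of its coefficients. We choose integers $n_1<n_2<\dots$ and complex numbers $t_m$ inductively, such that
\[
c_m|t_m|\big(1+\nu(b_{n_m})\big)\leq4^{-m},\qquad\Big|\prod_{i=1}^m\big(1+t_i\chi_i(2^{-m})\big)^{n_i}\Big|\geq2 .
\]
To do this, put $t_m=s_m/n_m$. As $n_m\to\infty$, the last factor of the product tends to $\exp(s_m\chi_m(2^{-m}))$. The other factors are non-zero, and $\chi_m(2^{-m})\neq0$. So we can fix $s_m$ such that the limit of the product has modulus $3$. By \eqref{eq:small}, both conditions then hold for large $n_m$.

For $|z|<1$ define
\[
\delta_z:=d+\sum_{m\geq1}t_m\chi_m(z)\,b_{n_m}.
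\]
In each block the middle map is multiplied by a number within $1/4$ of $1$. Hence $E_z:=(X,\delta_z)$ is an exact complex. The Taylor coefficients of $\delta_z-d$ are bounded with respect to $\nu$, so $\delta_z-d$ is holomorphic in that quasi-norm.

We have $E_0=D$. At $z=2^{-m}$ only the first $m$ terms of the sum survive, so $E_z$ is a finite rank perturbation of $D$. Lemmas \ref{l:finconj} and \ref{l:block}(3) give
\[
|P_0(E_{2^{-m}},D)|\geq2\quad\text{for all }m,\qquad P_0(E_0,D)=1 .
\]
Thus no extension of $P_0$ is even continuous along the family $E_z$. This completes the proof of Theorem \ref{t:D}. \qed

\end{document}
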